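\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1.} }
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf\boldmath #1}\par\nobreak\bigskip\nobreak\noindent}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}

\begin{center}
{\large\bf\boldmath THE $K_t$--FUNCTIONAL FOR THE INTERPOLATION COUPLE\\[6pt]
$L^{p_0,s_0}(d\mu;L^q(d\nu))$, $L^{p_1,s_1}(d\nu;L^q(d\mu))$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{\S 0. Introduction}
The real interpolation spaces of a couple $(A_0,A_1)$ of quasi-Banach spaces are built from the functional
$$K_t(f;A_0,A_1)=\inf\{\|g\|_{A_0}+t\|h\|_{A_1}\mid f=g+h\},\qquad t>0,$$
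which we take to be $\infty$ outside $A_0+A_1$ (see [BL]). Throughout, $(M,\mu)$ and $(N,\nu)$ are $\sigma$-finite measure spaces, all sets are measurable, and mixed norm spaces consist of measurable functions on $M\times N$.

Refining a lemma of Varopoulos [V], Hess and Pisier [HP] proved that the couple
\begin{equation}\tag{0.1}
A_0=L^\infty(d\mu;L^1(d\nu)),\qquad A_1=L^\infty(d\nu;L^1(d\mu))
\end{equation}
satisfies $k_t(f)\le K_t(f;A_0,A_1)\le 2k_t(f)$, where
$$k_t(f)=\sup_{0<\mu(E),\,\nu(F)<\infty}\big(\mu(E)\vee t^{-1}\nu(F)\big)^{-1}\int_{E\times F}|f|\,d\mu\,d\nu .$$
They also treated $L^{p,\infty}(L^q)$ and its transpose for $1\le q<p\le\infty$. The most general result known to us is due to Pisier [P], whose proof by duality allows outer spaces $L^{p_0,\infty}$, $L^{p_1,\infty}$ with $0<q<p_0,p_1\le\infty$. Three restrictions remain there. A factor 2 is lost, and [P] leaves open whether some formulation avoids it. The outer spaces are of weak type, and by [HP, Remark 2.4] the supremum gives the wrong answer for other Lorentz spaces. Finally, the outer exponents exceed the inner one. We remove these restrictions.

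\begin{stm}{Theorem 0.1}
For the couple (0.1), the function $t\mapsto K_t(f;A_0,A_1)$ is equal to the least concave majorant of $t\mapsto k_t(f)$. The constant 2 in the inequality $K_t\le 2k_t$ is best possible.
\end{stm}

Our main result concerns the couple
\begin{equation}\tag{0.2}
X_0=L^{p_0,s_0}(d\mu;L^q(d\nu)),\qquad X_1=L^{p_1,s_1}(d\nu;L^q(d\mu)).
\end{equation}
Here all the exponents lie in $(0,\infty]$, with the usual convention that $s_j=\infty$ if $p_j=\infty$. We assume that
$$\alpha_j=1/q-1/p_j\ne0\qquad(j=0,1).$$
Let $\lambda>0$. If $\alpha_0>0$, the {\sl $\lambda$-class} on $M$ is the family of all $E$ with $\mu(E)\le\lambda^{1/\alpha_0}$. If $\alpha_0<0$, a {\sl $\lambda$-class} on $M$ is the family of all subsets of some set $D$ with $\mu(M\setminus D)\le\lambda^{1/\alpha_0}$. Classes on $N$ are defined in the same way from $\alpha_1$. We put
$$R_f(\lambda_0,\lambda_1)=\inf_{\E,\F}\ \sup_{E\in\E,\,F\in\F}\|f1_{E\times F}\|_{L^q(\mu\times\nu)},$$
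where $\E$ runs over the $\lambda_0$-classes on $M$ and $\F$ over the $\lambda_1$-classes on $N$. For $p_0,p_1>q$ this is the largest norm carried by a rectangle with given bounds on its sides. For $p_0,p_1<q$ it is the smallest norm left after deleting given amounts of rows and columns. In all cases $R_f$ is nondecreasing in each variable.

\begin{stm}{Theorem 0.2}
Let $(X_0,X_1)$ be as in (0.2), with $p_0,p_1\neq q$ and $s_0=s_1=s$. Then, for all $f$ and all $t>0$,
$$K_t(f;X_0,X_1)\approx\bigg(\int_0^\infty\Big(\frac{R_f(\lambda,t\lambda)}{\lambda}\Big)^s\,\frac{d\lambda}{\lambda}\bigg)^{1/s},$$
with a supremum if $s=\infty$. The constants depend only on the exponents.
\end{stm}

The equivalences of [HP] and [P] are the case $s=\infty$, $p_0,p_1>q$. Theorem 0.2 is a special case of Theorem 2.4, in which $s_0$ and $s_1$ are arbitrary. Together with Remark 2.5, that theorem settles the Lebesgue couple $L^{p_0}(d\mu;L^q(d\nu))$, $L^{p_1}(d\nu;L^q(d\mu))$ for all $0<p_0,p_1,q\le\infty$.

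We give no formula for two different inner exponents, nor for $p_j=q\ne s_j$. We show instead, by an example in each case, that the description by rectangles breaks down there (Theorem 3.1 and Remark 2.6).

In \S 1 we prove a splitting principle for submodular set functions and deduce Theorem 0.1. The couple (0.2) is treated in \S 2, and different inner exponents in \S 3. In \S 4 we identify interpolation spaces of these couples.

The splitting principle has well known relatives. For finite sets it follows from Edmonds' polymatroid intersection theorem [E]. For additive set functions it is a statement of max-flow min-cut type (cf.\ Hakimi [H] and Kellerer [K]). An intersection theorem on $\sigma$-algebras is given by Lov\'asz [L]. Our proof uses Pisier's idea [P] of expanding the minimum of two weights into rectangles. What is new is the resulting computation of $K_t$, and above all the choice of set functions in \S 2, which handles both signs of $\alpha_j$ at once. We also mention that the case $q=\infty$, $p_j=s_j=1$ of Theorem 0.2 is close to an estimate by ``thickness'' in [VZP].

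\sect{\S 1. The $K_t$--functional for the couple $L^\infty(d\mu;L^1(d\nu))$, $L^\infty(d\nu;L^1(d\mu))$}
By a {\sl capacity} we mean an increasing set function $c$ with values in $[0,\infty]$ such that $c(\emptyset)=0$ and
$$c(E\cup E')+c(E\cap E')\le c(E)+c(E').$$
We need two examples. The first is $E\mapsto\varphi(\mu(E))$, where $\varphi$ is concave and nondecreasing, $\varphi(0)=0$ and $\varphi(\infty)=\lim\varphi$. The second is $E\mapsto 1_{\{E\not\subset D\}}$ for a fixed set $D$. Countable sums of capacities are capacities.

Let $\xi=\sum a_i1_{E_i}$ be a finite sum with $a_i\ge0$ and $c(E_i)<\infty$. Choquet's inequality [C] states that
\begin{equation}\tag{1.1}
\int_0^\infty c(\{\xi>\tau\})\,d\tau\le\sum a_i\,c(E_i).
\end{equation}
We recall the proof. List the atoms $P_1,\dots,P_d$ into which the $E_i$ divide their union, in such a way that the values $\xi(P_l)$ do not increase. Let $Q_l=P_1\cup\dots\cup P_l$, $Q_0=\emptyset$ and $\delta_l=c(Q_l)-c(Q_{l-1})$. The left side of (1.1) equals $\sum_l\xi(P_l)\delta_l=\sum_ia_i\sum_{P_l\subset E_i}\delta_l$. If $P_l\subset E_i$, then $\delta_l\le c(E_i\cap Q_l)-c(E_i\cap Q_{l-1})$. Hence the inner sum is at most $c(E_i)$.

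\begin{stm}{Proposition 1.1}
Let $c_0,c_1$ be capacities on $M,N$, and let $\phi\ge0$ be a function on $M\times N$ such that
\begin{equation}\tag{1.2}
\int_{E\times F}\phi\le c_0(E)+c_1(F)\qquad\hbox{for all }E,F.
\end{equation}
Then there is a function $\chi:M\times N\to[0,1]$ such that
\begin{equation}\tag{1.3}
\int_{E\times N}\chi\phi\le c_0(E),\qquad\int_{M\times F}(1-\chi)\phi\le c_1(F)\qquad\hbox{for all }E,F.
\end{equation}
\end{stm}

\pf The set $\Theta=\{0\le\chi\le1\}$ is weak$^*$ compact in $L^\infty(\mu\times\nu)$. Choose integrable functions $0\le\phi_n\uparrow\phi$. Each inequality in (1.3), written for some $\phi_n$, defines a weak$^*$ closed subset of $\Theta$. By compactness and monotone convergence it suffices to satisfy finitely many of them. We may therefore assume that $\phi$ is integrable, and consider only finitely many sets $E_i,F_j$, all of finite capacity.

Suppose that no $\chi$ works. Then the vectors
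$$\Big(\Big(\int_{E_i\times N}\chi\phi-c_0(E_i)\Big)_i\,,\ \Big(\int_{M\times F_j}(1-\chi)\phi-c_1(F_j)\Big)_j\Big),\qquad\chi\in\Theta,$$
form a compact convex set which misses the closed negative orthant. By separation there are $a_i,b_j\ge0$ such that $\xi=\sum a_i1_{E_i}$ and $\eta=\sum b_j1_{F_j}$ satisfy
$$\int\big(\chi(x,y)\xi(x)+(1-\chi(x,y))\eta(y)\big)\,\phi>\sum a_ic_0(E_i)+\sum b_jc_1(F_j)$$
for all $\chi\in\Theta$. Take for $\chi$ the indicator of $\{\xi(x)\le\eta(y)\}$. By (1.2), the left side becomes
$$\int(\xi\wedge\eta)\,\phi=\int_0^\infty\!\!\int_{\{\xi>\tau\}\times\{\eta>\tau\}}\phi\ d\tau\le\int_0^\infty\big(c_0(\{\xi>\tau\})+c_1(\{\eta>\tau\})\big)\,d\tau.$$
This contradicts (1.1).\eop

Now let $\varphi_0,\varphi_1$ be concave nondecreasing functions on $[0,\infty)$ which vanish exactly at $0$. With suprema over sets of finite positive measure, put
$$\|g\|_0=\sup_E\frac{\int_{E\times N}|g|}{\varphi_0(\mu(E))},\qquad\|h\|_1=\sup_F\frac{\int_{M\times F}|h|}{\varphi_1(\nu(F))},$$
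$$k^\varphi_t(f)=\sup_{E,F}\frac{\int_{E\times F}|f|}{\varphi_0(\mu(E))\vee t^{-1}\varphi_1(\nu(F))}.$$
The choice $\varphi_j(r)=r$ gives the couple (0.1) and the functional $k_t$. The choice $\varphi_j(r)=r^{1-1/p_j}$, $p_j>1$, gives the standard norms on $L^{p_j,\infty}(L^1)$.

\begin{stm}{Theorem 1.2}
For $a,b\ge0$ the following are equivalent.

{\rm(i)} $f=g+h$ with $\|g\|_0\le a$ and $\|h\|_1\le b$.

{\rm(ii)} $\int_{E\times F}|f|\le a\,\varphi_0(\mu(E))+b\,\varphi_1(\nu(F))$ for all $E,F$ of finite measure.

{\rm(iii)} $k^\varphi_\tau(f)\le a+\tau b$ for all $\tau>0$.

\noindent Consequently the $K_t$--functional of the norms $\|\cdot\|_0$, $\|\cdot\|_1$ is the least concave majorant of $t\mapsto k_t^\varphi(f)$.
\end{stm}

\pf The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are immediate. To get (ii) from (iii), take $\tau=\varphi_1(\nu(F))/\varphi_0(\mu(E))$. If (ii) holds, it extends to all $E,F$ by monotone convergence. Proposition 1.1 then gives (i) with $g=\chi f$ and $h=(1-\chi)f$.

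Thus $K_t(f)$ is the infimum of $a+tb$ over all $a,b\ge0$ satisfying (iii). This is the least concave majorant, since a nonnegative concave function on $(0,\infty)$ is an infimum of affine functions with nonnegative coefficients.\eop

This proves the first part of Theorem 0.1, and (i) $\Leftrightarrow$ (ii) is the formulation without a factor 2 sought in [P]. There is also an exact formula for arbitrary rearrangement invariant outer norms.

\begin{stm}{Corollary 1.3}
Let $Y_0,Y_1$ be rearrangement invariant Banach function spaces on $(0,\infty)$ in the sense of [BS]. The $K_t$--functional of $f$ for the norms $\|(\int|g|\,d\nu)^*\|_{Y_0}$ and $\|(\int|h|\,d\mu)^*\|_{Y_1}$ equals $\inf(\|u\|_{Y_0}+t\|v\|_{Y_1})$, taken over the nonincreasing $u,v\ge0$ such that
$$\int_{E\times F}|f|\le\int_0^{\mu(E)}u+\int_0^{\nu(F)}v\qquad\hbox{for all }E,F.$$
\end{stm}

\pf Given $f=g+h$, the two rearrangements in the statement form an admissible pair. Conversely, let $u\in Y_0$, $v\in Y_1$ be admissible and put $U(r)=\int_0^ru$. Proposition 1.1 gives $f=g+h$ such that $w=\int|g|\,d\nu$ satisfies $\int_Ew\le U(\mu(E))$ for all $E$, and similarly for $h$. For $\rho>0$ and $\tau=u(\rho)$,
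$$\int_0^\rho w^*\le\tau\rho+\int(w-\tau)_+\,d\mu\le\tau\rho+\sup_{r\ge0}\,(U(r)-\tau r)=U(\rho).$$
Rearrangement invariant norms are monotone for this order [BS, Theorem II.4.6], so $\|w^*\|_{Y_0}\le\|u\|_{Y_0}$. The same argument applies to $h$.\eop

\rem{1.4} For $1\le q<p\le\infty$ and $\alpha=1/q-1/p$, it is shown in [HP] that the couple $L^{p,\infty}(d\mu;L^q(d\nu))$, $L^{p,\infty}(d\nu;L^q(d\mu))$ satisfies
$$K_t(f)\le2\sup_{E,F}\big(\mu(E)^\alpha\vee t^{-1}\nu(F)^\alpha\big)^{-1}\|f1_{E\times F}\|_q .$$
The constant 2 is optimal for all such $p,q$. Indeed, let $M=N=\{1,2\}$ with masses $\mu=(1,\varepsilon^2)$ and $\nu=(\varepsilon,\varepsilon)$. Let $f$ be the diagonal matrix whose two entries have $L^q(\mu\times\nu)$-norms $1$ and $\varepsilon^\alpha$. A rectangle containing $(1,1)$ has $\mu(E)\ge1$, and one containing $(2,2)$ has $\nu(F)\ge\varepsilon$. So for $t=1$ the supremum is at most $(1+\varepsilon^{\alpha q})^{1/q}$.

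Suppose that $f=g+h$, where $g,h$ have quasi-norms $a,b$. The $L^q$-norm of the entry of $f$ at $(i,j)$ is then at most $a\mu_i^\alpha+b\nu_j^\alpha$. This gives $1\le a+b\varepsilon^\alpha$ and $1\le a\varepsilon^\alpha+b$, whence $K_1(f)\ge2/(1+\varepsilon^\alpha)$. Now let $\varepsilon\to0$. The case $p=\infty$, $q=1$ completes the proof of Theorem 0.1.

\sect{\S 2. The $K_t$--functional for the couple $L^{p_0,s_0}(d\mu;L^q(d\nu))$, $L^{p_1,s_1}(d\nu;L^q(d\mu))$}
We write $\|w\|_{p,s}=\|\rho^{1/p}w^*(\rho)\|_{L^s(d\rho/\rho)}$ and
$$g_M(x)=\|g(x,\cdot)\|_{L^q(\nu)},\qquad h_N(y)=\|h(\cdot,y)\|_{L^q(\mu)},$$
so that $\|g\|_{X_0}=\|g_M\|_{p_0,s_0}$ and $\|h\|_{X_1}=\|h_N\|_{p_1,s_1}$. All sequences are indexed by $\mathbb Z$, and all constants depend only on the exponents.

Call a positive sequence $(r_k)$ {\sl regular} if either all the ratios $r_{k+1}/r_k$, or all their inverses, lie in a compact subinterval of $(1,\infty)$ determined by the exponents. Since $w^*$ is monotone, we then have
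\begin{equation}\tag{2.1}
\|w\|_{p,s}\approx\big\|\big(r_k^{1/p}w^*(r_k)\big)_k\big\|_{\ell^s}.
\end{equation}
We also use Hardy's inequalities in their discrete form: for $0<\delta<1$ and $0<r,s\le\infty$,
\begin{equation}\tag{2.2}
\big\|\big(\|(\delta^{|k-l|}a_k)_k\|_{\ell^r}\big)_l\big\|_{\ell^s}\le C(\delta,r,s)\,\|a\|_{\ell^s}.
\end{equation}

\begin{stm}{Lemma 2.1}
Let $\psi:(0,\infty)\to[0,\infty]$ be nondecreasing, and let $\Lambda_k=\sup\{\lambda\mid\psi(\lambda)\le2^k\}$, with $\sup\emptyset=0$. Then
$$\|\psi(\lambda)/\lambda\|_{L^s(d\lambda/\lambda)}\approx\|(2^k/\Lambda_k)_k\|_{\ell^s}.$$
\end{stm}

\pf Let $\Lambda(m)=\sup\{\lambda\mid\psi(\lambda)\le m\}$. By monotonicity the right side is equivalent to $\|m/\Lambda(m)\|_{L^s(dm/m)}$, and this equals the left side. Indeed, for $s<\infty$ both $s$-th powers equal $s\iint_{m<\psi(\lambda)}m^{s-1}\lambda^{-s-1}\,dm\,d\lambda$. For $s=\infty$ both quantities equal $\sup\{m/\lambda\mid m<\psi(\lambda)\}$.\eop

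The next two lemmas involve a single variable. We state them on $M$ and write $p,s,\alpha$ for $p_0,s_0,\alpha_0$. They apply equally on $N$.

\begin{stm}{Lemma 2.2}
Let $w\ge0$, $A>0$ and $\|w\|_{p,s}\le A$. There are numbers $a_k>0$ with $\|a\|_{\ell^s}\lesssim A$, and $(2^k/a_k)$-classes $\E_k$, such that $\|w1_E\|_q\le2^k$ for all $E\in\E_k$.
\end{stm}

\pf Let $\psi(\lambda)=\inf_\E\sup_{E\in\E}\|w1_E\|_q$, where $\E$ runs over the $\lambda$-classes, and let $\rho=\lambda^{1/\alpha}$. If $\alpha>0$, then $\psi(\lambda)\le\|w^*1_{(0,\rho)}\|_q$. If $\alpha<0$, the set $D=\{w\le w^*(\rho)\}$ defines a $\lambda$-class, so $\psi(\lambda)\le\|w^*(\rho\vee\cdot)\|_q$. Put $W_j=2^{j/p}w^*(2^j)$ and cut these integrals into dyadic pieces. In both cases we obtain
$$\psi(2^{n\alpha})/2^{n\alpha}\lesssim\big\|\big(2^{-|\alpha||j-n|}W_j\big)_j\big\|_{\ell^q}.$$
By (2.1), (2.2) and the monotonicity of $\psi$, it follows that $\|\psi(\lambda)/\lambda\|_{L^s(d\lambda/\lambda)}\lesssim A$.

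With the notation of Lemma 2.1, set $a_k=2^k/\Lambda_{k-1}+2^{-|k|}A$. Then $\|a\|_{\ell^s}\lesssim A$ and $2^k/a_k<\Lambda_{k-1}$. Hence $\psi(2^k/a_k)<2^k$, which provides $\E_k$.\eop

For the converse direction we encode a whole sequence of classes in one capacity.

\begin{stm}{Lemma 2.3}
Let $q<\infty$. Let $a\in\ell^s$ be a positive sequence with $2^{-1/2}\le a_{k+1}/a_k\le2^{1/2}$, and let $\E_k$ be a $(2^k/a_k)$-class for each $k$. There is a capacity $c$ such that

{\rm(i)} $c(E)\ge2^{kq}$ whenever $E\notin\E_k$;

{\rm(ii)} if $w\ge0$ and $\int_Ew^q\,d\mu\le c(E)$ for all $E$, then $\|w\|_{p,s}\lesssim\|a\|_{\ell^s}$.
\end{stm}

\pf The sequence $r_k=(2^k/a_k)^{1/\alpha}$ is regular, and $2^k=a_kr_k^\alpha$.

\smallskip
{\sl Case $p=\infty$.} Here $s=\infty$ and $\alpha=1/q$. Take $c=\|a\|_\infty^q\,\mu$. If $E\notin\E_k$, then $\mu(E)>2^{kq}/a_k^q$, which gives (i). Property (ii) is clear.

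\smallskip
{\sl Case $q<p<\infty$.} Take $c(E)=U(\mu(E))$, where
$$U(\rho)=\sum_k2^{kq}\min(1,\rho/r_k).$$
Then (i) is clear. Let $w$ be as in (ii) and let $\tau<w^*(\rho)$. There is a set $E\subset\{w>\tau\}$ with $\rho<\mu(E)<\infty$, so $\tau^q\le U(\mu(E))/\mu(E)\le U(\rho)/\rho$. Thus $w^*(\rho)^q\le U(\rho)/\rho$, and
$$\big(r_l^{1/p}w^*(r_l)\big)^q\le r_l^{-\alpha q}\,U(r_l)=\sum_ka_k^q\,\Big(\frac{r_k}{r_l}\Big)^{\alpha q}\min\Big(1,\frac{r_l}{r_k}\Big).$$
Since $0<\alpha q<1$, the coefficient of $a_k^q$ decays geometrically in $|k-l|$. We conclude by (2.1) and (2.2).

\smallskip
{\sl Case $p<q$.} Now $\E_k$ consists of the subsets of a set $D_k$ with $\mu(M\setminus D_k)\le r_k$, and $(r_k)$ is decreasing. Take
$$c(E)=\sum_k2^{kq}\,1_{\{E\not\subset D_k\}}.$$
Again (i) is clear. The sets $G_l=\bigcap_{k\ge l}D_k$ satisfy
\begin{equation}\tag{2.3}
\mu(M\setminus G_l)\le\sum_{k\ge l}r_k\le C_1r_l .
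\end{equation}
If $w$ is as in (ii), then $\int_{G_l}w^q\le c(G_l)\le\sum_{k<l}2^{kq}\lesssim2^{lq}$. By Chebyshev's inequality and (2.3),
$$w^*\big((C_1+1)r_l\big)\lesssim2^lr_l^{-1/q}=a_lr_l^{-1/p}.$$
We conclude by (2.1).\eop

We can now state the general theorem. Call $\Gamma\subset(0,\infty)^2$ an {\sl upper set} if $\Gamma+[0,\infty)^2\subset\Gamma$. Its gauge is
$$\omega_\Gamma(A,B)=\inf\{\omega>0\mid(\omega^{1/s_0}A,\,\omega^{1/s_1}B)\in\Gamma\},$$
where $1/\infty=0$ and $\inf\emptyset=\infty$. To a function $f$ we attach the upper sets
$$\Gamma_k=\{(a,b)\mid R_f(2^k/a,\,2^k/b)\le2^k\}$$
and the sum $S_f(A,B)=\sum_{k\in\mathbb Z}\omega_{\Gamma_k}(A,B)$.

\begin{stm}{Theorem 2.4}
Let $(X_0,X_1)$ be as in (0.2), with $p_0,p_1\ne q$. There is a constant $C$, depending only on the exponents, such that the following hold for all $f$ and all $A,B>0$.

{\rm(i)} If $f=g+h$ with $\|g\|_{X_0}\le A$ and $\|h\|_{X_1}\le B$, then $S_f(CA,CB)\le1$.

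{\rm(ii)} If $S_f(A,B)\le1$, there is a set $Z\subset M\times N$ such that
$$\|f1_Z\|_{X_0}\le CA,\qquad\|f-f1_Z\|_{X_1}\le CB.$$
In particular,
\begin{equation}\tag{2.4}
K_t(f;X_0,X_1)\approx\inf\{\kappa>0\mid S_f(\kappa,\kappa/t)\le1\}.
\end{equation}
\end{stm}

\pf (i) Let $\gamma=2^{1\vee1/q}$, and apply Lemma 2.2 to $\gamma g_M$ and to $\gamma h_N$. We get sequences $a,b$ with $\|a\|_{\ell^{s_0}}\le C'A$ and $\|b\|_{\ell^{s_1}}\le C'B$, together with classes $\E_k,\F_k$. For $E\in\E_k$ and $F\in\F_k$, both $g1_{E\times F}$ and $h1_{E\times F}$ have $L^q$-norm at most $2^k/\gamma$. Hence $\|f1_{E\times F}\|_q\le2^k$, and so $(a_k,b_k)\in\Gamma_k$. For $C\ge C'$ it follows that
$$\omega_{\Gamma_k}(CA,CB)\le\Big(\frac{a_k}{CA}\Big)^{s_0}+\Big(\frac{b_k}{CB}\Big)^{s_1},$$
where a term with an infinite exponent is omitted. The sum over $k$ is at most 1 if $C$ is large enough.

\smallskip
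(ii) Choose $\omega_k>\omega_{\Gamma_k}(A,B)$ with $\sum\omega_k\le2$, and put
$$a_k=\sup_j2^{-|k-j|/2}\omega_j^{1/s_0}A,\qquad b_k=\sup_j2^{-|k-j|/2}\omega_j^{1/s_1}B.$$
By (2.2) we have $\|a\|_{\ell^{s_0}}\lesssim A$ and $\|b\|_{\ell^{s_1}}\lesssim B$. Both sequences satisfy the ratio condition of Lemma 2.3. Moreover $(a_k,b_k)\in\Gamma_k$, because $\Gamma_k$ is an upper set. So there are $(2^k/a_k)$-classes $\E_k$ on $M$ and $(2^k/b_k)$-classes $\F_k$ on $N$ such that
\begin{equation}\tag{2.5}
\|f1_{E\times F}\|_q\le2^{k+1}\qquad(E\in\E_k,\ F\in\F_k).
\end{equation}

Assume first that $q<\infty$, and let $c_0,c_1$ be the capacities given by Lemma 2.3. Consider an arbitrary rectangle $E\times F$. For every $k$ with $2^{k+1}<\|f1_{E\times F}\|_q$, (2.5) shows that $E\notin\E_k$ or $F\notin\F_k$. Hence $c_0(E)+c_1(F)\ge2^{kq}$ for every such $k$, and therefore
$$\int_{E\times F}|f/4|^q\le c_0(E)+c_1(F).$$
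Apply Proposition 1.1 to $\phi=|f/4|^q$. Put $Z=\{\chi\ge1/2\}$, $g=f1_Z$ and $h=f-g$. Then for all $E,F$,
$$\int_Eg_M^q\,d\mu\le2\cdot4^qc_0(E),\qquad\int_Fh_N^q\,d\nu\le2\cdot4^qc_1(F).$$
Lemma 2.3(ii) gives $\|g\|_{X_0}\lesssim A$ and $\|h\|_{X_1}\lesssim B$.

Now let $q=\infty$, so that $\alpha_j=-1/p_j<0$. The classes are given by sets $D_k\subset M$ and $D'_k\subset N$. Put
$$w_0(x)=\sup\{2^k\mid x\notin D_k\},\qquad w_1(y)=\sup\{2^k\mid y\notin D'_k\}.$$
By (2.5), $|f(x,y)|\le4(w_0(x)\vee w_1(y))$ almost everywhere. With $r_l$ and $G_l$ as in the last case of Lemma 2.3, we have $w_0\le2^l$ on $G_l$. So (2.3) gives $w_0^*(C_1r_l)\le2^l=a_lr_l^{-1/p_0}$, and $\|w_0\|_{p_0,s_0}\lesssim A$ by (2.1). Likewise $\|w_1\|_{p_1,s_1}\lesssim B$. It remains to take $Z=\{w_0(x)\ge w_1(y)\}$.

Finally, (2.4) follows from (i) and (ii) with $A=\kappa$ and $B=\kappa/t$.\eop

\noindent{\bf Proof of Theorem 0.2.} Let $\Lambda_k$ be associated with $\psi(\lambda)=R_f(\lambda,t\lambda)$ as in Lemma 2.1. If $s<\infty$, then $\omega_{\Gamma_k}(\kappa,\kappa/t)=(2^k/(\kappa\Lambda_k))^s$. If $s=\infty$, this gauge is $0$ for $\kappa>2^k/\Lambda_k$ and $\infty$ for $\kappa<2^k/\Lambda_k$. In both cases the right side of (2.4) equals $\|(2^k/\Lambda_k)_k\|_{\ell^s}$, and Lemma 2.1 applies.\eop

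\rem{2.5} If $p_0=s_0=q$, then $X_0=L^q(d\nu;L^q(d\mu))$, so both quasi-norms depend on $f_N$ only. Consequently
$$K_t(f;X_0,X_1)\approx K_t\big(f_N;L^q(\nu),L^{p_1,s_1}(\nu)\big),$$
which is a classical scalar $K_t$--functional (see [BL, Chapters 3 and 5]). The case $p_1=s_1=q$ is symmetric. So no Lebesgue couple is left out.

\rem{2.6} If $p_0=q=1$ and $s_0=\infty$, the size of $R_f$ no longer determines that of $K_t(f)$, whichever kind of class is used to define $R_f$. Let $M=(0,\infty)$ with Lebesgue measure, and let $N$ be one atom of mass 1. The quasi-norm of $X_1$ is then a multiple of the $L^1$-norm, so $K_1(f)\approx\|f\|_{1,\infty}$. For $L\ge e$ consider the nonincreasing functions
$$u(x)=(1\vee x)^{-1}1_{(0,L^2)}(x),\qquad v=u+L^{-1}(\log L)\,1_{(0,L)}.$$
Since $\int_0^Lu\ge\log L$ and $\int_L^\infty u=\log L$, we have $\int_0^rv\le2\int_0^ru$ and $\int_r^\infty v\le2\int_r^\infty u$ for all $r$. Thus $R_u\le R_v\le2R_u$. However, $\|u\|_{1,\infty}=1$ and $\|v\|_{1,\infty}\ge\log L$.

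\sect{\S 3. The couple $L^\infty(d\mu;L^{q_0}(d\nu))$, $L^\infty(d\nu;L^{q_1}(d\mu))$}
Denote this couple by $(B_0,B_1)$. When $q_0=q_1$, boundedness in $B_0+B_1$ can be tested on one rectangle at a time, using only the measures of its sides and the distribution of $f$ on it. We show that no test of this kind exists for two different finite exponents. By symmetry we may assume $q_0<q_1$.

\begin{stm}{Theorem 3.1}
Let $0<q_0<q_1<\infty$. There are non-atomic spaces $M,N$ and a function $f\ge0$, not in $B_0+B_1$, with the following property. For all $E,F$ of finite positive measure there is a function $f^\sharp$ supported in $E\times F$, equimeasurable with $f1_{E\times F}$, such that
$$K_1(f^\sharp;B_0,B_1)\le2^{1/q_0}+2^{1/q_1}.$$
\end{stm}

\pf Let $M$ and $N$ be disjoint unions of copies $M_i$, $N_j$ ($i,j\ge1$) of $\mathbb T=\mathbb R/\mathbb Z$. We equip them with uniform measures of masses $\mu(M_i)=2^{-i}$ and $\nu(N_j)=2^j$. Define $\lambda_{ij}\ge1$ by $\lambda_{ij}^{q_1-q_0}=2^{i+j}$. On $M_i\times N_j$ let $f=\lambda_{ij}1_{T_{ij}}$, where
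$$T_{ij}=\{(x,y)\mid x-y\in[0,2^{-j}\lambda_{ij}^{-q_0}]\}.$$
On this block we have $f^{q_1}=2^{i+j}f^{q_0}$ and
\begin{equation}\tag{3.1}
\int_{N_j}f(x,y)^{q_0}\,d\nu(y)=1,\qquad\int_{M_i}f(x,y)^{q_1}\,d\mu(x)=1 .
\end{equation}

Suppose that $f=g+h$ with $g\in B_0$ and $h\in B_1$. Let $\chi_{ij}$ be the proportion of $T_{ij}$ on which $|g|\ge f/2$. On the rest of $T_{ij}$ we have $|h|\ge f/2$. Integrating $|g|^{q_0}$ over $M_i\times N$ and $|h|^{q_1}$ over $M\times N_j$, we deduce from (3.1) that
$$\sum_j\chi_{ij}\le(2\|g\|_{B_0})^{q_0},\qquad\sum_i(1-\chi_{ij})\le(2\|h\|_{B_1})^{q_1}.$$
Summing over $i,j\le n$ gives $n^2\le Cn$ for all $n$, which is impossible. So $f\notin B_0+B_1$.

Now fix $E,F$ and put $\kappa=\nu(F)/\mu(E)$. Write $f1_{E\times F}=g+h$, where $g$ is the part on which $f^{q_1-q_0}>\kappa$. By (3.1),
$$\int g^{q_0}\le\sum_j\nu(F\cap N_j)\sum_{i:\,2^{i+j}>\kappa}2^{-i-j}\le2\nu(F)/\kappa=2\mu(E),$$
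$$\int h^{q_1}\le\sum_i\mu(E\cap M_i)\sum_{j:\,2^{i+j}\le\kappa}2^{i+j}\le2\kappa\mu(E)=2\nu(F).$$
Choose maps $\pi:E\to\mathbb T$ and $\pi':F\to\mathbb T$ carrying the normalized measures to Haar measure. Choose a function $\Phi$ on $\mathbb T$ with the distribution that $f$ has for the normalized measure on $E\times F$. Put $f^\sharp(x,y)=\Phi(\pi(x)-\pi'(y))$ on $E\times F$, and split it as $g^\sharp+h^\sharp$ at the same height as before. Then $g^\sharp,h^\sharp$ are equimeasurable with $g,h$. All rows of $g^\sharp$ indexed by $E$ have the same distribution, so $\|g^\sharp\|_{B_0}^{q_0}=\mu(E)^{-1}\int g^{q_0}\le2$. In the same way $\|h^\sharp\|_{B_1}^{q_1}\le2$.\eop

\sect{\S 4. Applications}
For $0<\theta<1$ and $0<s\le\infty$, the space $(X_0,X_1)_{\theta,s}$ has the quasi-norm $\|t^{-\theta}K_t(f;X_0,X_1)\|_{L^s(dt/t)}$. For weak type outer spaces with $p_j>q$, the space $(X_0,X_1)_{\theta,\infty}$ was identified in [P]. Theorem 2.4 extends this to the whole scale.

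\begin{stm}{Theorem 4.1}
Let $(X_0,X_1)$ be as in Theorem 2.4, let $0<\theta<1$, and let $1/s=(1-\theta)/s_0+\theta/s_1$. Then
$$\|f\|_{(X_0,X_1)_{\theta,s}}\approx\bigg(\int_0^\infty\!\!\int_0^\infty\Big(\frac{R_f(\lambda_0,\lambda_1)}{\lambda_0^{1-\theta}\lambda_1^{\theta}}\Big)^s\,\frac{d\lambda_0}{\lambda_0}\frac{d\lambda_1}{\lambda_1}\bigg)^{1/s},$$
with a supremum if $s=\infty$.
\end{stm}

\pf If $s=\infty$, then $s_0=s_1=\infty$, and it suffices to put $\lambda_0=\lambda$, $\lambda_1=t\lambda$ in Theorem 0.2. Let $s<\infty$. For an upper set $\Gamma$ put
$$V(\Gamma)=s\iint_{(a,b)\notin\Gamma}(a^{1-\theta}b^\theta)^s\,\frac{da}a\frac{db}b .$$
Under the substitution $a=\omega^{1/s_0}t^\theta$, $b=\omega^{1/s_1}t^{\theta-1}$, the integrand becomes $\omega$. In logarithmic coordinates the Jacobian has modulus $1/s$. Hence
\begin{equation}\tag{4.1}
V(\Gamma)=\int_0^\infty\omega_\Gamma(t^\theta,t^{\theta-1})\,\frac{dt}t .
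\end{equation}
Take $\Gamma=\{S_f\le1\}$. Since $S_f(\omega^{1/s_0}A,\omega^{1/s_1}B)=S_f(A,B)/\omega$, the gauge of $\Gamma$ is $S_f=\sum_k\omega_{\Gamma_k}$. So (4.1) gives
$$V(\Gamma)=\sum_kV(\Gamma_k)=s\iint\Big(\sum_{k:\,2^k<R_f(\lambda_0,\lambda_1)}2^{ks}\Big)\big(\lambda_0^{\theta-1}\lambda_1^{-\theta}\big)^s\,\frac{d\lambda_0}{\lambda_0}\frac{d\lambda_1}{\lambda_1}.$$
The sum inside the integral is equivalent to $R_f(\lambda_0,\lambda_1)^s$.

On the other hand, (4.1) also holds for the gauge formed with $(s,s)$ in place of $(s_0,s_1)$. By (2.4), that gauge of $\Gamma$ at $(t^\theta,t^{\theta-1})$ is equivalent to $(t^{-\theta}K_t(f;X_0,X_1))^s$. Thus $V(\Gamma)\approx\|f\|^s_{(X_0,X_1)_{\theta,s}}$.\eop

For example, let $1<p_0,p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1>0$. A kernel $f$ belongs to $\big(L^{p_0}(d\mu;L^1(d\nu)),L^{p_1}(d\nu;L^1(d\mu))\big)_{\theta,p}$ if and only if
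$$\int_0^\infty\!\!\int_0^\infty\Big(r^{-(1-\theta)(1-1/p_0)}\,\sigma^{-\theta(1-1/p_1)}\sup_{\mu(E)\le r,\ \nu(F)\le\sigma}\int_{E\times F}|f|\Big)^p\,\frac{dr}r\frac{d\sigma}\sigma<\infty .$$

Finally, for operators given by kernels, the isomorphism of [HP, Theorem 0.2] turns out to be an isometry.

\begin{stm}{Theorem 4.2}
For the couple (0.1) and $0<\theta<1$,
$$\|f\|_{(A_0,A_1)_{\theta,\infty}}=\sup_{0<\mu(E),\,\nu(F)<\infty}\mu(E)^{\theta-1}\nu(F)^{-\theta}\int_{E\times F}|f|\,d\mu\,d\nu .$$
With $p=1/\theta$, this is the norm of the operator with kernel $|f|$ from $L^{p,1}(d\nu)$ to $L^{p,\infty}(d\mu)$, when these spaces carry the norms $\int_0^\infty\nu(|v|>\tau)^{\theta}\,d\tau$ and $\sup_E\mu(E)^{\theta-1}\int_E|w|\,d\mu$.
\end{stm}

\pf A function $t\mapsto Ct^\theta$ is concave. By Theorem 0.1 it therefore majorizes $K_t(f)$ if and only if it majorizes $k_t(f)$. So the left side equals $\sup_tt^{-\theta}k_t(f)$. The formula follows because
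$$\inf_{t>0}\,t^\theta\big(\mu(E)\vee t^{-1}\nu(F)\big)=\mu(E)^{1-\theta}\nu(F)^\theta.$$
For the last assertion, write $|v|=\int_0^\infty1_{\{|v|>\tau\}}\,d\tau$. This shows that the norm of a positive kernel operator on $L^{p,1}(d\nu)$ can be computed on indicator functions.\eop

\sect{\S 5. References}
\begin{itemize}
\item[{[BL]}] J. Bergh and J. L\"ofstr\"om. {\sl Interpolation Spaces: An Introduction}. Springer, 1976.
\item[{[BS]}] C. Bennett and R. Sharpley. {\sl Interpolation of Operators}. Academic Press, 1988.
\item[{[C]}] G. Choquet. Theory of capacities. Ann. Inst. Fourier {\bf 5} (1954), 131--295.
\item[{[E]}] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In: {\sl Combinatorial Structures and their Applications}. Gordon and Breach, 1970, 69--87.
\item[{[H]}] S. L. Hakimi. On the degrees of the vertices of a directed graph. J. Franklin Inst. {\bf 279} (1965), 290--308.
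\item[{[HP]}] A. Hess and G. Pisier. The $K_t$--functional for the interpolation couple $L^\infty(d\mu;L^1(d\nu))$, $L^\infty(d\nu;L^1(d\mu))$. arXiv:math/9306209.
\item[{[K]}] H. G. Kellerer. Funktionen auf Produktr\"aumen mit vorgegebenen Marginal-Funktionen. Math. Ann. {\bf 144} (1961), 323--344.
\item[{[L]}] L. Lov\'asz. Submodular setfunctions on sigma-algebras. arXiv:2302.04704.
\item[{[P]}] G. Pisier. Real interpolation and transposition of certain function spaces. arXiv:1109.1006.
\item[{[V]}] N. Varopoulos. On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory. J. Funct. Anal. {\bf 16} (1974), 83--100.
\item[{[VZP]}] A. M. Vershik, P. B. Zatitskiy and F. V. Petrov. Virtual continuity of measurable functions and its applications. Russian Math. Surveys {\bf 69} (2014), 1031--1063.
\end{itemize}

\end{document}
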